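\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathrsfs,amsmath,amsthm,amssymb}

\newcommand{\J}{\mathbf{J}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\KK}{\mathbb{C}(\!(t)\!)}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\El}{\textup{El}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\SO}{\textup{SO}}
\newcommand{\GL}{\textup{GL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Soln}{Soln}
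\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A Short Classification of Rigid Irregular $G_2$-Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jakob's classification of irreducible rigid irregular connections with differential Galois group $G_2$ and slopes of numerator $1$. Three Euler characteristics determine the possible formal types, and the connections are written down inside the Lie algebra of $G_2$. Neither Fourier transform nor middle convolution is used. The proof also corrects the original list, which omits one family and needs different conditions on its parameters.
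\end{abstract}

\maketitle

\section{Introduction}

A connection on a punctured projective line is rigid if it is determined by its formal type, that is, by its restrictions to the formal punctured discs at the singularities. Katz \cite{Ka96} reduced irreducible rigid connections with regular singularities to rank one by middle convolution. Arinkin \cite{Ar10} and Deligne extended this algorithm to irregular singularities by adding the Fourier transform. With the first algorithm Dettweiler and Reiter \cite{DR10} found the rigid local systems of rank $7$ with monodromy group $G_2$. With the second, Jakob \cite{Ja20} treated irregular connections whose non-zero slopes have numerator $1$.

Jakob's proof and its $\ell$-adic version \cite{Ja23} are the only proofs of this classification known to us. The argument lists $32$ numerical solutions of the rigidity equation and discards $28$ of them case by case. The remaining connections are built by chains of up to six Fourier transforms, and their $G_2$-structure has to be recovered afterwards.

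Two observations let us avoid these steps. First, the representations of $G_2$ of dimensions $7$ and $14$ both occur in $\End(\IC^7)$. Rigidity therefore gives three equations instead of one, and the list follows by comparing two small tables. Second, every connection of slope $1/2$ in the list descends from a system $d-(Y+uX)\,du/u$ with $X,Y$ in the Lie algebra of $G_2$, so its $G_2$-structure is present from the start.

We keep the notation of \cite{Ja20}. The identity matrix of size $n$ is $E_n$ and the unipotent Jordan block is $\J(n)$. A matrix $A$ also stands for the regular singular formal connection with monodromy $A$. The elementary module $\El(p,\alpha,A)$ is the direct image under $u\mapsto u^p$ of $A$ twisted by $d+d(\alpha/u)$. For $\lambda\in\IC^*\setminus\{1\}$ put
\[
M_\lambda=(\lambda,\lambda^{-1}),\quad M'_\lambda=(-\lambda,1,-\lambda^{-1})\quad(\lambda\neq-1),\qquad M_{-1}=-\J(2),\quad M'_{-1}=\J(3).
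\]
Let $\alpha\in\IC^*$, and let $\pm\alpha_1,\pm\alpha_2,\pm(\alpha_1+\alpha_2)$ be six distinct numbers. Define
\begin{align*}
F_1&=\El(2,\alpha,M_\lambda)\oplus\El(2,2\alpha,1)\oplus(-1),\\
F_2&=\El(2,\alpha_1,1)\oplus\El(2,\alpha_2,1)\oplus\El(2,\alpha_1+\alpha_2,1)\oplus(-1),\\
F_3&=\El(3,\alpha,1)\oplus\El(3,-\alpha,1)\oplus(1),\\
F_4&=\El(6,\alpha,1)\oplus(-1),\\
F_5&=\El(2,\alpha,M_\lambda)\oplus M'_\lambda.
\end{align*}

\begin{thm}\label{classif}
Let $x,y\in\IC^*$ and let $\varepsilon$ be a primitive third root of unity. For each line of the following list there is, up to isomorphism, exactly one irreducible connection of rank $7$ on $\Gm$ with the given formal type. It is rigid and its differential Galois group is $G_2$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c c c}
$0$ & $\infty$ & conditions\\
\hline
$(\J(3),\J(3),1)$ & $F_1$ & $\lambda\neq-1$\\
$(-\J(2),-\J(2),E_3)$ & $F_1$ & \\
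$(xE_2,x^{-1}E_2,E_3)$ & $F_1$ & $x^2\neq1$, $\lambda\neq-x^{\pm1}$\\
\hline
$(\J(3),\J(2),\J(2))$ & $F_2$ & \\
\hline
$(iE_2,-iE_2,-E_2,1)$ & $F_3$ & \\
\hline
$\J(7)$ & $F_4$ & \\
$(\varepsilon\J(3),\varepsilon^{-1}\J(3),1)$ & $F_4$ & \\
$(x\J(2),x^{-1}\J(2),x^2,x^{-2},1)$ & $F_4$ & $x^3\neq1$, $x^4\neq1$\\
$(x\J(2),x^{-1}\J(2),\J(3))$ & $F_4$ & $x^2\neq1$\\
$(x,y,xy,(xy)^{-1},y^{-1},x^{-1},1)$ & $F_4$ & distinct eigenvalues\\
\hline
$(iE_2,-iE_2,-E_2,1)$ & $F_5$ & $\lambda\neq\pm i$
\end{tabular}
\end{center}
Conversely, let $\EE$ be an irreducible rigid irregular connection of rank $7$ on an open subset of $\PP^1$, with differential Galois group $G_2$ and with non-zero slopes of numerator $1$. Then $\EE$ has exactly two singularities, and after a M\"obius transformation its formal type is in the list.
\end{thm}

We call the lines containing $F_j$ \emph{family $j$}. The first ten lines are those of \cite[Theorem 1.1]{Ja20}. That theorem is not correct as printed, and Theorem \ref{classif} differs from it in two ways.
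\begin{enumerate}
\item The printed list is incomplete. It omits family 5, and the value $\lambda=-1$ in lines 2 and 3.
\item It allows $\lambda=-x^{\pm1}$ in line 3, $\alpha_2=-2\alpha_1$ or $\alpha_1=-2\alpha_2$ in line 4, and a primitive third root of unity in line 8. No irreducible connection has these formal types.
\end{enumerate}
Both corrections are proved below, as is every other assertion of the original theorem.

The tools we use have a history. Bounding local data by Euler characteristics of auxiliary representations goes back to Scott \cite{Sc77}. The inequality for the standard representation of $G_2$ is used in \cite{DR10,DR14}, and Jakob uses the equation for the adjoint representation to exclude his last case. Our construction is a variant of the $\theta$-connections of Yun \cite{Yu16} and Chen \cite{Ch17}, with a residue term added and with $X$ allowed to be non-regular. Family 4 consists of Katz's hypergeometric connections \cite[4.1]{Ka90}, which we write in the manner of Frenkel and Gross \cite{FG09}. That family 3 is a pull-back from family 4 is observed in \cite{Ja20}. The condition $\lambda\neq-x^{\pm1}$ and the block $-\J(2)$ appear for a related local system of rank four in \cite[Section 2]{JR20}. For approaches to some of the families through automorphic forms and affine Springer fibres, see \cite{JY20,JY23}.

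Sections \ref{tannaka} and \ref{rigloc} recall standard facts on formal types and rigidity. Section \ref{G2conn} derives the list. Section \ref{proof} constructs the connections and completes the proof.

\section{Tannakian Description of Formal Types}\label{tannaka}

For a connection $\EE$ on an open subset of $\PP^1$, let $\Psi_p(\EE)$ be its restriction to the formal punctured disc at $p$, with coordinate $t$. We call $p$ a singularity if $\Psi_p(\EE)$ is non-trivial. The coordinate on $\Gm$ is $z$, and $t=1/z$ at $\infty$.

Put $Q=\bigoplus_{r\in\Q_{>0}}\IC\,t^{-r}$ and $\sigma(t^{-r})=e^{-2\pi ir}t^{-r}$. We use the Levelt--Turrittin theorem in the following form \cite[Section 3.2]{vdP03}. The tensor category of $\KK$-connections is equivalent to that of finite dimensional graded vector spaces $E=\bigoplus_{\varphi\in Q}E_\varphi$ with an automorphism $\gamma$, the \emph{formal monodromy}, such that $\gamma E_\varphi=E_{\sigma\varphi}$. The $\varphi$ which occur, counted with multiplicity $\dim E_\varphi$, are the \emph{exponents}. Their pole orders are the \emph{slopes}, and the sum of the slopes is the \emph{irregularity} $\irr(E)$. The space of horizontal sections is $\Soln(E)=E_0^\gamma$.

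The grading defines an action of the \emph{exponential torus}, whose character group is the subgroup of $Q$ generated by the exponents. This torus is normalised by $\gamma$. If $E=\Psi_p(\EE)$, then both lie in the differential Galois group of $\EE$ \cite[II.2.7]{Ka87}.

The exponents of $\El(p,\alpha,A)$ are the $p$ conjugates of $\alpha t^{-1/p}$, and $\gamma^p$ acts on each graded piece by $A$. (Sign conventions do not matter, because the formal types in Theorem \ref{classif} are unchanged by negating exponents or inverting monodromies.) In particular $\El(2,\alpha,\mu)$ is irreducible for $\mu\in\IC^*$, with determinant $(-\mu)$ and dual $\El(2,\alpha,\mu^{-1})$. Any $E$ has one such matrix $A$ for each $\sigma$-orbit of exponents, and $\dim\Soln(\End E)$ is the sum of the dimensions of their centralisers.

We also need two classical facts about systems \cite[Chapters II, IV, V]{Wa65}.
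\begin{itemize}
\item[(R)] If $B(t)$ is a matrix of power series, the monodromy of $d-B(t)\,dt/t$ has the same eigenvalues as $\exp(2\pi iB(0))$. The two are conjugate if $B(0)$ is nilpotent.
\item[(S)] Let $X,Y$ be constant matrices with $X$ semisimple. At $u=\infty$ the system $d-(Y+uX)\,du/u$ is formally a direct sum of systems $d-(au+Y_a+O(u^{-1}))\,du/u$ on the eigenspaces $\ker(X-a)$, where the $Y_a$ are the diagonal blocks of $Y$.
\end{itemize}

\section{Rigid Connections and Euler Characteristics}\label{rigloc}

The \emph{conductor} of a $\KK$-connection is $a(E)=\rk E+\irr E-\dim\Soln E$. Let $\chi(\EE)=h^0-h^1+h^2$ be the Euler characteristic of the middle extension of $\EE$ to $\PP^1$. Here $h^0$ and $h^2$ are the dimensions of the spaces of horizontal sections of $\EE$ and $\EE^*$, and by \cite[Theorem 2.9.9]{Ka90}
\begin{equation}\label{EP}
\chi(\EE)=2\rk\EE-\sum_{p\in\PP^1}a(\Psi_p(\EE)).
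\end{equation}
For non-isomorphic irreducible connections $\EE$ and $\F$, Schur's lemma gives
\begin{equation}\label{ineq}
\chi(\Hom(\F,\EE))\le0,\qquad \rig(\EE):=\chi(\End\EE)\le2.
\end{equation}

\begin{thm}[{\cite[Theorems 4.7 and 4.10]{BE04}}]\label{BE}
An irreducible connection $\EE$ is rigid if and only if $\rig(\EE)=2$.
\end{thm}

Now let $\EE$ be a connection on $\Gm$ which is regular singular at $0$ with monodromy $g$. Then \eqref{EP} reads
\begin{equation}\label{EPGm}
\chi(\EE)=\dim\ker(g-1)+\dim\Soln\Psi_\infty(\EE)-\irr\Psi_\infty(\EE).
\end{equation}
Let $\K_\xi$ be the regular singular connection of rank one on $\Gm$ with monodromy $\xi$ at $0$ and $\xi^{-1}$ at $\infty$. Slopes in rank one are integers, so $\det\EE=\K_{\det g}$ whenever the slopes of $\EE$ are less than $1$.

\begin{lem}\label{eigen}
If $\K_\xi$ is not a composition factor of $\EE$, then $\dim\ker(g-\xi)\le\irr\Psi_\infty(\EE)$. If moreover equality holds for $\EE$, it holds for each composition factor.
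\end{lem}

\begin{proof}
For a composition factor $\F$ the inequality follows from \eqref{ineq} and \eqref{EPGm}, applied to $\Hom(\K_\xi,\F)$. In exact sequences the left side is subadditive and the right side is additive.
\end{proof}

\section{Connections of Type $G_2$}\label{G2conn}

We first fix some standard facts about the group. Let $V$ have basis $e_0,e_1,e_2,e_3,f_1,f_2,f_3$. Then $G=G_2$ is the stabiliser in $\SL(V)$ of
\[
e_1\wedge e_2\wedge e_3+f_1\wedge f_2\wedge f_3+e_0\wedge\textstyle\sum_{j=1}^3e_j\wedge f_j,
\]
and it preserves a non-degenerate quadratic form. Let $T\subset G$ be the diagonal torus and let $\ft\subset\fg$ be the Lie algebras. The weights of $V$ are $0$ and the six short roots, and the difference of two weights is a multiple of a root. We have the decomposition into irreducibles
\begin{equation}\label{End}
\End V=\IC\oplus V\oplus\fg\oplus V_{27}.
\end{equation}
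Let $\tau\in G$ exchange $e_j$ and $f_j$ for $j=1,2,3$ and negate $e_0$. It acts as $-1$ on $\ft$. Together with the cyclic permutation of the indices $1,2,3$ it generates a group $C\subset G$ of order $6$, which maps isomorphically onto the rotations in the Weyl group.

All involutions of $G$ are conjugate. The centraliser of one is $(\SL(L)\times\SL(S))/\{\pm(1,1)\}$, where $L$ and $S$ are planes and the factors belong to a long root and to the short root orthogonal to it. The involution is the element $-1$ of either factor, and
\begin{equation}\label{SO4}
V=(L\otimes S)\oplus\Sym^2S,\qquad \fg=\fsl(L)\oplus\fsl(S)\oplus(L\otimes\Sym^3S).
\end{equation}

\subsection{Local Structure}
A \emph{formal $G$-connection} $E$ is a $\KK$-connection with underlying space $V$ whose exponential torus and formal monodromy lie in $G$. Let $\Ad E$ be the induced connection on $\fg$, and put
\[
\ba(E)=\bigl(a(E),a(\Ad E),a(\End E)\bigr),\qquad \bd(E)=(14,28,96)-\ba(E).
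\]
If $E$ is regular singular with monodromy $g$, then $\ba(E)$ consists of $\rk(g-1)$ and the dimensions of the conjugacy classes of $g$ in $G$ and in $\GL(V)$. Table \ref{tame} gives these numbers for all $g\neq1$. It is the usual list of Jordan forms in $G_2$, see \cite[Table 1]{DR10} and \cite[Section 3]{DR14}.

\begin{table}[htbp]
\caption{Regular singular formal types}\label{tame}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l c}
$g$ & $\ba$\\
\hline
$(\J(2),\J(2),E_3)$ & $(2,6,20)$\\
$(\varepsilon E_3,\varepsilon^{-1}E_3,1)$ & $(6,6,30)$\\
$(-E_4,E_3)$ & $(4,8,24)$\\
$(\J(3),\J(2),\J(2))$ & $(4,8,30)$\\
the three Jordan forms of family 1 & $(4,10,32)$\\
$(iE_2,-iE_2,-E_2,1)$ & $(6,10,36)$\\
the five Jordan forms of family 4 & $(6,12,42)$\\
all others & $(6,10,38)$ or $(6,12,40)$
\end{tabular}
\end{table}

For $h\in\SL_2(\IC)$ define
\begin{align*}
F_1(h)&=\El(2,\alpha,-h^2)\oplus\El(2,2\alpha,1)\oplus(-1),\\
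F_5(h)&=\El(2,\alpha,-h^2)\oplus\Sym^2h.
\end{align*}
Let $\lambda^{\pm1}$ be the eigenvalues of $-h^2$. If $h^2\neq\pm1$, then $\lambda\neq1$ and these are the modules $F_1$ and $F_5$ of the introduction.

\begin{prop}\label{local}
Every formal $G$-connection $E$ whose highest slope is $1/k$, with $k$ a positive integer, appears in Table \ref{wild}.
\end{prop}

\begin{table}[htbp]
\caption{Irregular formal types. The triples refer to $E$, $\Ad E$, $\End E$. Here $c\in\{1,3\}$, and entries $*$ are not needed.}\label{wild}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l c c c}
$E$ & $\irr$ & $\dim\Soln$ & $\bd$\\
\hline
$F_1(h)$, $h^2\neq\pm1$ & $(3,5,19)$ & $(0,1,4)$ & $(4,10,32)$\\
$F_2$ & $(3,6,21)$ & $(0,0,4)$ & $(4,8,30)$\\
$F_3$ & $(2,4,14)$ & $(1,0,3)$ & $(6,10,36)$\\
$F_4$ & $(1,2,7)$ & $(0,0,2)$ & $(6,12,42)$\\
$F_5(h)$, $h^2\neq\pm1$ & $(2,5,16)$ & $(1,1,5)$ & $(6,10,36)$\\
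\hline
$F_1(h)$, $h^2=\pm1$ & $(3,5,19)$ & $(0,c,6)$ & $(4,c+9,34)$\\
$F_5(h)$, $h^2=-1$ & $(2,5,16)$ & $(1,1,9)$ & $(6,10,40)$\\
$F_5(h)$, $h^2=1$ & $(2,5,16)$ & $(3,3,13)$ & $(8,12,44)$\\
$k=1$, generic & $*$ & $*$ & $(*,4,*)$\\
$k=1$, long & $(6,10,38)$ & $(1,c+1,2c+5)$ & $(2,c+5,2c+14)$\\
$k=1$, short & $(4,10,32)$ & $(c,c+1,*)$ & $(c+3,c+5,*)$
\end{tabular}
\end{table}

\begin{proof}
Note that $\bd=(7,14,47)-\irr+\dim\Soln$. Conjugate the exponential torus $T'$ into $T$. The exponents in any representation of $G$ are then the values of its weights on an element $q=\sum_rX_rt^{-r}$ of $\ft\otimes Q$. The largest $r$ with $X_r\neq0$ is $1/k$.

\emph{The generic case: no root vanishes on $q$.} The seven exponents of $E$ are distinct. The centraliser of $T'$ is $T$, so $\gamma$ normalises $T$. Its image $w$ in the Weyl group satisfies $wX_r=e^{2\pi ir}X_r$, and $\Soln(\Ad E)=\ft^w$.

If $w$ is a reflection, each of its eigenlines is killed by a root. Hence $q=X_1t^{-1}+X_{1/2}t^{-1/2}$ with both terms non-zero. Ten roots have slope $1$ and two have slope $1/2$, so the middle entry of $\bd$ is $14-11+1=4$.

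If $w$ is a rotation, both eigenvalues have the same order as $w$. This order is therefore $k$, and $q=Xt^{-1/k}$. The irregularities are $(6,12,42)/k$. For $k=1$ the middle entry of $\bd$ is $14-12+2=4$. For $k=2,3,6$ we have $\ft^w=0$, so all lifts of $w$ are conjugate under $T$ and we may assume $\gamma\in C$. Then $\gamma$ multiplies $e_0$ by $(-1)^{k-1}$ and permutes the other basis vectors in cycles of length $k$. This gives $F_2$, $F_3$ and $F_4$.

\emph{The long and short cases: a root $\beta$ of that length vanishes on $q$.} Now $T'$ is the maximal torus of the $\SL_2$ belonging to the root orthogonal to $\beta$. Since $\gamma$ normalises $T'$, it centralises the unique involution of $T'$. Thus $\gamma=hn$, where $h$ lies in the $\SL_2$ of $\beta$, and $n$ lies in the other factor and normalises $T'$. By \eqref{SO4} the exponents of $E$ are
\[
\pm\varphi,\pm\varphi,\pm2\varphi,0\quad(\beta\text{ long}),\qquad \pm\varphi,\pm\varphi,0,0,0\quad(\beta\text{ short})
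\]
for some $\varphi$. The irregularities are accordingly $(6,10,38)/k$ and $(4,10,32)/k$. We have $(\Ad E)_0=\Lie T'\oplus\fsl_2$. Let $c$ be the dimension of the centraliser of $h$ in $\SL_2$.

If $n\in T'$, then $\sigma\varphi=\varphi$, so $k=1$. Here $\gamma$ fixes $\Lie T'$ and acts on $E_{\pm\varphi}$ by scalar multiples of $h$. On $E_0$ it acts by $1$ if $\beta$ is long and by $\Sym^2h$ if $\beta$ is short. This gives the last two lines.

If $n\notin T'$, then $\sigma\varphi=-\varphi$, so $\varphi=\alpha t^{-1/2}$. Moreover $n^2=-1$, and $n$ acts by $-1$ on $\Lie T'$, which is the zero weight space of the symmetric square. So \eqref{SO4} gives $E=F_1(h)$ or $E=F_5(h)$, with $\dim\Soln(\Ad E)=c$.

In all cases the dimensions of $\Soln E$ and $\Soln(\End E)$ are read off as in Section \ref{tannaka}.
\end{proof}

\subsection{Global Structure}

\begin{prop}\label{global}
Let $\EE$ be as in the second part of Theorem \ref{classif}. Then $\EE$ has exactly two singularities, one irregular and one regular. If they are placed at $\infty$ and $0$, its formal type is in the list, except possibly for the conditions on $\lambda$ in the last column.
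\end{prop}

\begin{proof}
By \eqref{End}, $\End\EE$ is the sum of the trivial connection, which has $\chi=2$, and three non-trivial irreducible connections, which have $\chi\le0$. As $\rig(\EE)=2$, all three have $\chi=0$. Formula \eqref{EP} for $\EE$, $\Ad\EE$ and $\End\EE$ now gives
\[
\sum_p\ba(\Psi_p(\EE))=(14,28,96).
\]
By Table \ref{wild} an irregular singularity contributes at least $16$ to the middle entry, so there is only one. Its triple $\bd$ is a sum of triples from Table \ref{tame} and has middle entry at most $12$. The only such sums with more than one term are $(4,12,40)$, $(8,12,50)$ and $(12,12,60)$, and none of them occurs in Table \ref{wild}. Hence $\bd$ is itself in Table \ref{tame}. This happens exactly for the first five lines of Table \ref{wild}, and the matching lines of Table \ref{tame} give families 1 to 5.
\end{proof}

\section{Proof of Theorem \ref{classif}}\label{proof}

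In the first two lines of family 1 we put $x=1$ and $x=-1$ respectively. In all three lines the eigenvalues at $0$ are then $x,x,x^{-1},x^{-1},1,1,1$, and the condition is $\lambda\notin\{1,-x,-x^{-1}\}$.

For each line of families 1, 2, 4 and 5 we first construct a connection $\EE$ on $\Gm$ which has the required formal type up to the sizes of some Jordan blocks. These sizes will be forced by irreducibility. We write $g$ for the monodromy at $0$. The connection forms take values in $\fg$, so the differential Galois groups lie in $G$ \cite[Proposition 1.31]{vdP03}.

\medskip\noindent
\textbf{Construction of families 1, 2 and 5.}
Take the decomposition \eqref{SO4} for the involution $\tau$. The eigenspaces of $\tau$ on $\fg$ are $\fg^+=\fsl(L)\oplus\fsl(S)$ and $\fg^-=L\otimes\Sym^3S\supset\ft$. For $X\in\ft$ and $Y\in\fg^+$ put $z=u^2$ and
\[
\EE(X,Y)=\{v\in V[u,u^{-1}] : v(-u)=\tau v(u)\},\qquad \nabla=d-(Y+uX)\frac{du}{u}.
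\]
A basis $l_+,l_-$ of $L$ defines $H=\operatorname{diag}(1,-1)\in\fsl(L)$ and a decomposition $X=X_++X_-$ with $X_\pm\in l_\pm\otimes\Sym^3S$. Since $\tau=\exp(\pi iH)$, the module is $u^HV[z,z^{-1}]$. In this trivialisation
\begin{equation}\label{zform}
\nabla=d-\bigl(u^{-H}Yu^H-H+X_++zX_-\bigr)\frac{dz}{2z},
\end{equation}
and the bracket lies in $\fg[z,z^{-1}]$.

\emph{The formal type at $\infty$.} For family 2 let $X$ have eigenvalues $0,\pm\alpha_1,\pm\alpha_2,\pm(\alpha_1+\alpha_2)$. For family 1, respectively 5, let $X$ be killed by a long, respectively short, root $\beta$ and have the double eigenvalues $\pm\alpha$. By (S) and Proposition \ref{local} the formal type at $\infty$ is $F_2$, $F_1(h)$ or $F_5(h)$ for some $h$.

We compute the eigenvalues of $-h^2$ in the last two cases. The centraliser of $X$ in $\fg$ is the sum of $\IC X$ and the $\fsl_2$ of $\beta$. On this $\fsl_2$ the element $\tau$ induces a non-trivial involution. Its fixed line is spanned by a semisimple element $K$ with eigenvalues $\pm1$ on the plane $\ker(X-\alpha)$. Taking diagonal blocks is the projection onto $\ker(\ad X)$ along the image of $\ad X$. This projection preserves $\fg$, commutes with $\tau$ and is orthogonal for the trace form of $V$. It therefore sends $Y$ to $\ell(Y)K$, where $\ell(Y)=\tr(YK)/\tr(K^2)$. By (S) and (R), the eigenvalues of $-h^2$ are $e^{\pm2\pi i\ell(Y)}$.

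Let $\fm=\fsl(L)$ for family 1 and $\fm=\fsl(S)$ for family 5. By \eqref{SO4}, a non-zero semisimple element of a long root $\fsl_2$ has rank $4$ on $V$, and one of a short root $\fsl_2$ has rank $6$. So $K$ does not lie in the other factor of $\fg^+$, which is the orthogonal complement of $\fm$. Hence $\ell|_\fm\neq0$. The determinant is a non-degenerate quadratic form on $\fm\cong\fsl_2$. It is thus non-constant on each affine plane $\ell=\text{const}$, and takes every value along a curve in that plane. Consequently, \emph{for every $s\in\IC$ there is a non-zero $Y\in\fm$ with eigenvalues $\pm s$ and $e^{2\pi i\ell(Y)}=\lambda$}. It remains to choose $s$.

\emph{The monodromy at $0$ in lines 2, 3 and 11.} Take $s=0$ in line 2, take $s\notin\Z$ with $x=-e^{\pi is}$ in line 3, and take $s=1/2$ in line 11. The eigenvalues of $\ad Y$ are $0,\pm2s$ on $\fg^+$. On $\fg^-$ they are $\pm s$ in lines 2 and 3, and $\pm1/2,\pm3/2$ in line 11. So $n-\ad Y$ is invertible on $\fg^+$ for even $n>0$ and on $\fg^-$ for odd $n>0$. For $Z$ in the corresponding space, the gauge transformation $\exp(u^nZ)$ respects the condition $v(-u)=\tau v(u)$ and subtracts $(n-\ad Y)Z$ from the coefficient of $u^n$. Removing these coefficients in turn gives $\Psi_0(\EE(X,Y))\cong\Psi_0(\EE(0,Y))$. The latter has the fundamental solution $u^Y$, so $g=\tau\exp(\pi iY)$. This is the element $-\exp(\pi iY)$ of the $\SL_2$ with Lie algebra $\fm$. Its Jordan form there is $-\J(2)$, $(x,x^{-1})$ or $(i,-i)$ respectively, and by \eqref{SO4} it acts on $V$ as required.

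\emph{The monodromy at $0$ in lines 1 and 4.} If $Y=H$, then \eqref{zform} and (R) give $g=\exp(\pi iX_+)$. As $H$ has eigenvalues $0,\pm1$ on $V$ and $X_+$ raises them by one, $(g-1)^3=0$. In line 1 take $s=1$ and choose the basis of $L$ so that $Y=H$.

In line 4 take $Y=H$ for the following basis. Contraction with $X$ sends linear forms on $L$ to binary cubics. The discriminant of the cubic is homogeneous of degree four in the linear form, so it has a non-trivial zero. We can therefore choose the basis so that $X_+=l_+\otimes P$, where $P$ is zero or has a repeated factor. Then $P$ is zero or a monomial in a suitable basis of $S$, so $X_+$ is zero or a root vector. Hence $g$ is $E_7$, $(\J(2),\J(2),E_3)$ or $(\J(3),\J(2),\J(2))$.

\medskip\noindent
\textbf{Construction of family 4.}
Choose $Y\in\ft$ such that $\exp(2\pi iY)$ has the required eigenvalues. Let $N_1,N_2$ be simple root vectors and $N_0$ a lowest root vector, and let $\EE$ be given by
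\[
\nabla=d-(Y+N_1+N_2+zN_0)\frac{dz}{z}.
\]
By (R), $g$ has the required eigenvalues. Put $z=u^6$ and apply the gauge transformation $\rho^\vee(u)$, where $\rho^\vee$ is the half sum of the positive coroots. This gives a system as in (S) with $X=6(N_0+N_1+N_2)$, which is regular semisimple \cite[Section 6]{Ko59}. So the highest slope at $\infty$ is $1/6$, and the formal type there is $F_4$ by Proposition \ref{local}. Rescaling $z$ produces every $\alpha$.

\medskip\noindent
\textbf{Irreducibility.}
Suppose that $\EE$ is reducible.

\emph{Family 4.} Since $\El(6,\alpha,1)$ is irreducible, $\K_{-1}$ is a composition factor of $\EE$. But $-1$ is not an eigenvalue of $g$.

\emph{Family 5.} The composition factors at $\infty$ are $\El(2,\alpha,\lambda^{\pm1})$, $(-\lambda^{\pm1})$ and $(1)$. As $\lambda\neq1,\pm i$, Lemma \ref{eigen} applies to $\xi=i,-i,-1$, with equality. So these three eigenvalues have the same multiplicity on each composition factor of $\EE$. Some factor $\F$ does not have the eigenvalue $1$, and its rank is $3$ or $6$. In rank $3$ its determinant is $-1$ at $0$ and $(-\lambda)^j$ with $|j|\le2$ at $\infty$, which contradicts $\lambda\neq1,\pm i$. In rank $6$ it has three exponents, each of multiplicity two, and \eqref{EPGm} gives $\rig(\F)\ge12+4-12>2$. This contradicts \eqref{ineq}.

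\emph{Families 1 and 2.} The composition factors at $\infty$ are $(-1)$ and three modules of rank two. In particular $\K_1$ is not a factor of $\EE$. We have $\dim\ker(g-1)\ge3=\irr\Psi_\infty(\EE)$. By Lemma \ref{eigen} equality holds, so $g=(\J(3),\J(2),\J(2))$ in family 2. The lemma also gives
\begin{equation}\label{fix}
\dim\ker(g-1\mid\F)=\irr\Psi_\infty(\F)
\end{equation}
for each composition factor $\F$. Let $\F\subset\EE$ be a non-zero subconnection of minimal rank. It is irreducible, hence totally isotropic or non-degenerate for the quadratic form. Comparison with $\F^\perp$ shows $\rk\F\le3$.

Suppose $\F$ is totally isotropic. Then $\F\subset\F^\perp$ and $\EE/\F^\perp\cong\F^*$, so $\Psi_\infty(\F)$ contains no self-dual factor which occurs only once in $\Psi_\infty(\EE)$. Thus we are in family 1 and $\Psi_\infty(\F)=\El(2,\alpha,\lambda^{\pm1})$. By \eqref{fix} and the determinant, $g$ has eigenvalues $1,1,-\lambda,-\lambda^{-1}$ on $\F\oplus\F^*$. This forces $-\lambda=x^{\pm1}$, which is excluded.

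Hence $\EE=\F\oplus\F^\perp$. Since $\SO_1$ is trivial and $\SO_2$ is abelian, a non-trivial irreducible orthogonal representation of dimension at most $2$ has non-trivial determinant. If $\rk\F\le2$, it follows that $g$ acts on $\F$ as a reflection. But $g$ has no Jordan block $(-1)$ of size one. So $\rk\F=3$. Then $\F^\perp$ is irreducible, for otherwise it would have a non-zero subconnection of rank at most $2$. The rank two factor of $\Psi_\infty(\F)$ is orthogonal, so its determinant is $(-1)$.

In family 1 this means $\Psi_\infty(\F^\perp)=\El(2,\alpha,-h^2)$, because $\lambda\neq1$. By \eqref{fix}, $g$ fixes a plane in $\F^\perp$, so its centraliser there has dimension greater than $4$. Thus $\rig(\F^\perp)>4+2-4=2$. In family 2, $g$ must act on $\F^\perp$ as $(\J(2),\J(2))$, and $\rig(\F^\perp)=8+2-6=4$. Both contradict \eqref{ineq}.

\medskip\noindent
\textbf{Rigidity and the Jordan blocks.}
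Let $a_3$ and $d_3$ be the last entries of $\ba(\Psi_0(\EE))$ and $\bd(\Psi_\infty(\EE))$, so that $\rig(\EE)=2+d_3-a_3$. The two tables give $a_3\le m\le d_3$, with $m=32,30,42,36$ in families $1,2,4,5$ respectively. Since $\EE$ is irreducible, \eqref{ineq} forces $a_3=m=d_3$. Therefore $h^2\neq\pm1$ in families 1 and 5, and $g$ has the required Jordan form in line 1 and in family 4. So $\EE$ has exactly the prescribed formal type, and $\rig(\EE)=2$. Theorem \ref{BE} gives rigidity and hence uniqueness.

\medskip\noindent
\textbf{The differential Galois groups.}
Let $\Gamma\subset G$ be the differential Galois group of $\EE$. Its identity component $\Gamma^0$ contains a non-trivial exponential torus. As $7$ is prime, Clifford's theorem shows that $V|_{\Gamma^0}$ is irreducible or a sum of conjugate characters. In the second case $\Gamma^0$ is a torus of $G$, so it fixes a non-zero vector and all the characters are trivial, which is absurd. Hence $\Gamma^0$ is semisimple of rank at most two, with a faithful irreducible representation of dimension $7$. It is therefore $G$, or $\textup{PGL}_2$ acting by $\Sym^6$. In the latter case the exponents would be $0,\pm\varphi,\pm2\varphi,\pm3\varphi$, which is possible only in family 2. There $g$ is unipotent and so lies in $\Gamma^0$, but it is neither $E_7$ nor $\J(7)$. Thus $\Gamma=G$.

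\medskip\noindent
\textbf{Construction of family 3.}
Take the connection of line 10 with $x$ a primitive eighth root of unity and $y=x^2$, and pull it back by $z\mapsto z^2$. The differential Galois group is still $G$, because $G$ is connected. The monodromy at $0$ is $(iE_2,-iE_2,-E_2,1)$. The highest slope at $\infty$ is $1/3$, so the formal type there is $F_3$, with the same $\alpha$. Finally $a_3=d_3=36$ gives rigidity and uniqueness.

\medskip\noindent
\textbf{Completeness of the list.}
By Proposition \ref{global} it remains to show that the conditions on $\lambda$ are necessary. Let $\EE$ be irreducible with a formal type as in family 5, but with $\lambda=\pm i$. Then $\chi(\Hom(\K_i,\EE))=2+1-2>0$, contradicting \eqref{ineq}.

Now let $\EE$ be irreducible with a formal type as in family 1, but with $\lambda=-x^{\pm1}$. Write $x=e^{2\pi ib}$, with $b=0$ if $x=1$, and let $\BB$ be the Bessel connection
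\[
d-\begin{pmatrix}0&1\\ \alpha^2z/4&b\end{pmatrix}\frac{dz}{z}.
\]
Its monodromy at $0$ is $(1,x)$, or $\J(2)$ if $x=1$. Its exponents at $\infty$ are $\pm\alpha t^{-1/2}$, so the determinant gives $\Psi_\infty(\BB)=\El(2,\alpha,-x^{-1})$. In each of the three lines, $\Hom(\BB,\EE)$ has five independent horizontal sections at $0$. At $\infty$ it has one, and ten non-zero exponents of slope $1/2$. So $\chi(\Hom(\BB,\EE))=5+1-5>0$, again contradicting \eqref{ineq}. This proves Theorem \ref{classif}. \qed

\begin{rem}
Family 5 has index of rigidity $13+5-16=2$. It belongs to the numerical case $(0,16,13,5)$ of \cite[Section 5.2]{Ja20}, one of those discarded there without a written argument. The connections of family 1 with $\lambda=-1$ belong to the case $(0,19,17,4)$. Among the parameter values which we removed, $\lambda=-x^{\pm1}$ has just been treated. The values $\alpha_2=-2\alpha_1$ and $\alpha_1=-2\alpha_2$ in line 4 give index of rigidity $19+6-19=6$, and a primitive third root of unity in line 8 gives $11+2-7=6$. By \eqref{ineq} no irreducible connection has these formal types.
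\end{rem}

\end{document}
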